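# Limitations of Efficient Paths at Temperature 1

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that if a planar temperature 1 tile assembly system has $n$ tile types, a single seed tile, and only finite terminal assemblies, then every path from the seed that appears in all of its terminal assemblies has diameter $O(n\log n)$. The system need not be directed. This matches the *efficient paths* of Meunier and Regnault, so the distance that such a path can cover is $\Theta(n\log n)$. The best upper bound previously known, from the pumping lemma of Meunier, Regnault and Woods, was $n^{O(n)}$. Finally, we deduce that $\Omega(N/\log N)$ tile types are needed to build any fixed assembly of diameter $N$ reliably, even if arbitrary finite growth around it is tolerated.

## 1 Introduction

In Winfree's abstract Tile Assembly Model [10], square tiles with glues on their sides attach one by one to a structure growing from a seed. At temperature 2 a tile can be made to wait for two neighbors, and small tile sets can then control very large structures. For instance, $O(\log N/\log\log N)$ tile types suffice for an $N\times N$ square [1]. At temperature 1 a single matching glue lets a tile attach. A path that uses a tile type twice can therefore try to repeat the segment in between, and only a collision can stop it.

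Doty, Patitz and Summers [3] developed this idea of *pumping* into a structure theory for infinite assemblies of directed systems, those with a unique terminal assembly. A recurring step in their proof is that one connection between two parallel copies of a path can itself be copied, which forces periodic growth. We apply this idea to a quantitative question about systems that are finite and need not be directed: how far can $n$ tile types reliably build?

They can build farther than $n$. Meunier [5] reached distance $(2-o(1))n$. Meunier and Regnault [7] then constructed systems whose terminal assemblies are all finite and all contain the same path of width $\Omega(n\log n)$. In the other direction, Meunier, Regnault and Woods [8] proved that a path grown from a seed $\sigma$ can be pumped or blocked once its width or height reaches $(8n)^{4n+1}(5|\sigma|+6)$. They posed the problem of reducing the gap between these two bounds. Ivanov and Regnault [4] obtained a linear upper bound for finite directed systems, but the systems of [7] are not directed.

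We close the gap for the class of systems in which the lower bound was proved, those with one seed tile and only finite terminal assemblies. The construction of [7] is optimal up to a constant factor. Our theorem does not improve the bound of [8] for systems that also produce infinite assemblies.

Besides the idea from [3], the proof uses visible edges and left or right priority, as developed by Meunier and Woods [9]. Following the outer boundary of a path and its translate (Lemma 7.9) is a technique from [8]. Bounds on U-turns related to Lemma 7.5 appear in [4, 6]. The new ingredients are a linear bound on how far an unblockable path can ever retreat, and an inequality between the heights at which its translates run beside it. The upper bound relies on just one cited result, a geometric lemma from [2].

Section 2 reviews the model, and Section 3 defines the objects used in the proof. Section 4 states the main theorem and outlines the argument. Section 5 derives a lower bound on tile complexity, and Section 6 discusses what remains open. The full proofs are in Section 7, a technical appendix.

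## 2 The Abstract Tile Assembly Model

A *tile type* is a unit square, which cannot be rotated, with a glue on each side. A glue has a color and a nonnegative integer strength. A *tile* is a tile type placed at a point of $\mathbb Z^2$. Adjacent tiles *bind* if their facing glues are equal and have positive strength. Two sets of tiles *agree* if they do not place different types at the same point. An *assembly* is a set of tiles that agrees with itself, and its *binding graph* joins the tiles that bind. The translate of $X$ by $w=(w_x,w_y)$ is written $X+w$.

Throughout, a *tile assembly system* (TAS) is a triple $\mathcal T=(T,\sigma,1)$, where $T$ is a set of $n\ge2$ tile types and the seed $\sigma$ is a single tile at the origin. A tile may be added at an empty point whenever it binds to a tile already present. Thus an assembly, finite or infinite, is *producible* exactly when it contains $\sigma$ and has a connected binding graph. A producible assembly is *terminal* if no tile can be added to it. Every producible assembly extends to a terminal one.

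A *path* $P=P_0P_1\cdots P_k$ is a finite sequence of tiles at distinct points, each binding to the next. It is *producible* if $P_0=\sigma$. We write $P[i..j]$ and $P[i..]$ for segments of $P$, and we identify a path with the polygonal curve through its points. *Edge $i$* of $P$ runs from $P_{i-1}$ to its *head* $P_i$.

## 3 Fragility, Branches, and Gaps

**Definition 3.1.** A TAS is *finite* if all of its terminal assemblies are finite. A producible path is *non-fragile* if every producible assembly agrees with it.

**Observation 3.2.** *A producible path is non-fragile if and only if it lies in every terminal assembly. A finite TAS has no infinite producible assembly, and by König's lemma it has finitely many producible paths.*

*Column $c$* is the set of lattice points with $x=c$. *Line $c$* is the vertical line $x=c-\frac12$. The *top* and *bottom edges* of a path on a line are its highest and lowest edges crossing that line. The *ray* of a horizontal edge is the half-line running north from its midpoint.

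A non-fragile path $P$ is *normalized of radius $D$* if it lies in $[-D,D]^2$ and its last tile is its only tile in column $D$. For $1\le c\le D$, let $\tau(c)$ be the index of the first tile of $P$ in column $c$, and let $f(c)$ be the height of that tile. We fix
$$K=7n+12.$$

Informally, a branch follows $P$ for a while, departs from it within a given range of columns, and finishes as a translated copy of $P$.

**Definition 3.3.** An *$[a,b]$-branch of $P$ with shift $w$* is a producible path $X=X^0\,(P[t..]+w)$ such that

1. $X^0$ lies in $x\le b$, and $t\le\tau(b)$;
2. $X^0$ begins with $P[0..\tau(a)]$, and $X[\tau(a)..]$ lies in $x\ge a-K$.

**Definition 3.4.** The *gap* of $w$ at column $c$ is $g_w(c)=f(c-w_x)+w_y-f(c)$.

The gap compares the heights at which $P+w$ and $P$ first reach column $c$. It satisfies
$$g_{w+w'}(c)=g_w(c)+g_{w'}(c-w_x),\qquad g_{-w}(c)=-g_w(c+w_x). \tag{1}$$

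## 4 Main Result

**Theorem 4.1.** *Let $\mathcal T$ be a finite TAS with $n$ tile types. If a non-fragile path reaches $\ell_\infty$-distance $D\ge1$ from the seed, then*
$$D<100\,(7n+12)(3\log_2D+10).$$
*In particular, every non-fragile path has diameter $O(n\log n)$.*

Meunier and Regnault [7, Theorem 1.1] construct finite systems with $n$ tile types and one seed tile whose terminal assemblies all contain the same producible path of width $\Omega(n\log n)$. This gives the following.

**Corollary 4.2.** *The largest diameter of a non-fragile path in a finite TAS with $n$ tile types is $\Theta(n\log n)$.*

Theorem 4.1 is proved in the appendix, in three steps.

First, a normalized path $P$ never retreats by $K$ columns. Events separated by several multiples of $K$ columns therefore cannot interfere with each other.

Second, in every stretch of $O(n)$ columns, a repeated tile type on the top of $P$ yields a branch that ends up above $P$. Likewise, the bottom of $P$ yields a branch that ends up below it.

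Third, an upper branch is a copy of $P$, so it carries copies of all later lower branches. These descend toward $P$, but they cannot reach it. A connection between $P$ and its translate could be repeated forever, as with the connected teeth of a comb in [3]. Hence the gap of a branch exceeds the sum of the gaps of two later branches on the opposite side. The gaps must then decay geometrically. Their absolute values are integers between $1$ and $4D$, so there are only $O(\log D)$ stretches.

## 5 An Application to Tile Complexity

A nondeterministic system might save tile types by building a target correctly while also growing uncontrolled material around it. Theorem 4.1 limits the saving to a logarithmic factor relative to the diameter of the target.

**Definition 5.1.** A finite TAS *reliably builds* a producible assembly $\alpha$ if every terminal assembly contains $\alpha$.

**Theorem 5.2.** *A finite TAS that reliably builds an assembly of diameter $N$ has $\Omega(N/\log N)$ tile types.*

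*Proof.* Some tile of $\alpha$ is at distance at least $N/2$ from the seed. A path to it in the binding graph of $\alpha$ is non-fragile by Observation 3.2, so $N=O(n\log n)$. $\square$

The bound that follows from [8] is $\Omega(\log N/\log\log N)$, which does not distinguish temperature 1 from temperature 2. By [7], Theorem 5.2 is the best possible bound in terms of diameter.

## 6 Conclusion

We have determined, up to a constant factor, how far a finite temperature 1 system can reliably grow a path. Every infinite assembly constructed in our proofs contains an eventually periodic path. However, the recursion in Lemma 7.4 also uses the fact that there are finitely many producible paths. We expect that this use can be avoided.

**Conjecture 6.1.** *There is a constant $C$ such that every TAS with a non-fragile path of diameter greater than $Cn\log n$ produces an infinite, eventually periodic path.*

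Our theorem also leaves open the case in which all terminal assemblies have the same shape but tile it differently. Such a system need not have a long non-fragile path.

## References

[1] L. Adleman, Q. Cheng, A. Goel, and M.-D. Huang, *Running time and program size for self-assembled squares*, STOC 2001.

[2] E. D. Demaine, M. L. Demaine, S. P. Fekete, M. J. Patitz, R. T. Schweller, A. Winslow, and D. Woods, *One tile to rule them all: simulating any Turing machine, tile assembly system, or tiling system with a single puzzle piece*, arXiv:1212.4756.

[3] D. Doty, M. J. Patitz, and S. M. Summers, *Limitations of self-assembly at temperature 1*, Theoretical Computer Science **412** (2011), 145–158.

[4] S. Ivanov and D. Regnault, *A linear bound for the size of the finite terminal assembly of a directed non-cooperative tile assembly system*, ICALP 2026; arXiv:2405.18630.

[5] P.-É. Meunier, *Noncooperative algorithms in self-assembly*, arXiv:1406.6889.

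[6] P.-É. Meunier and D. Regnault, *A pumping lemma for non-cooperative self-assembly*, arXiv:1610.07908.

[7] P.-É. Meunier and D. Regnault, *Non-cooperatively assembling large structures: a 2D pumping lemma cannot be as powerful as its 1D counterpart*, arXiv:1902.02253.

[8] P.-É. Meunier, D. Regnault, and D. Woods, *The program-size complexity of self-assembled paths*, STOC 2020, pp. 727–737.

[9] P.-É. Meunier and D. Woods, *The non-cooperative tile assembly model is not intrinsically universal or capable of bounded Turing machine simulation*, STOC 2017.

[10] E. Winfree, *Algorithmic self-assembly of DNA*, Ph.D. thesis, California Institute of Technology, 1998.

## 7 Technical Appendix

Fix a finite TAS with $n$ tile types. Reflecting or rotating the whole system preserves finiteness and non-fragility. All curves below are polygonal. We begin with two consequences of the Jordan curve theorem and the lemma from [2].

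**Observation 7.1.** *Let $C$ be an oriented simple closed curve.*

1. *If a curve leaves $C$ on its left and reaches infinity without meeting $C$ again, then $C$ is clockwise. In that case, a curve leaving $C$ on its right must meet $C$ again before it can reach infinity.*
2. *Suppose two curves share a stem and then fork, and $C$ runs out along the left one and back along the right one. If the stem can be continued backward to infinity without meeting $C$, then $C$ is clockwise.*

Part 2 follows from part 1, since the stem leaves $C$ on its left.

**Observation 7.2.** *Let $\Gamma$ be a simple curve that begins by descending a vertical half-line and ends with a half-line heading south or east. Consider northward half-lines, east of the initial one, that miss $\Gamma$ except possibly at their starting points. All of them lie on the left side of $\Gamma$. If they are rays of edges of $\Gamma$, then these edges point east and occur along $\Gamma$ in order from west to east.*

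Indeed, far to the north each such half-line can be joined to the east side of the initial one without meeting $\Gamma$. For the order, apply the same remark to the curve that descends one of the rays and then follows $\Gamma$.

**Lemma 7.3** ([2, Lemma 6.3]). *If a finite connected set $Z\subset\mathbb Z^2$ is disjoint from $Z+w$, then it is disjoint from $Z+jw$ for every integer $j\neq0$.*

### 7.1 Replacing a path by one that does not retreat

The next lemma replaces a non-fragile path by a producible path that passes over it and retreats very little afterward. The replacement may be fragile.

**Lemma 7.4.** *Let $P=P[0..k]$ be a non-fragile path whose last edge is its bottom edge on some line. Let $S$ be the half-line running south from the midpoint of that edge, and let $x_0$ be the westmost column of $P$. Suppose that $s<k$ and $\ell$ satisfy one of the following.*

*(i) $P_s$ is in column $x_0$, and $P[0..s]$ lies west of line $\ell$.*

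*(ii) Edge $s$ points east and is the top edge of $P$ on line $\ell$.*

*Put $h=\ell-x_0+n$. If $P[0..k-1]$ crosses line $c\ge\ell$, then there are a producible path $H$ and an index $p$ such that*

1. *$H$ misses $S$, and a horizontal segment of length $\frac12$ joins its last tile to $S$;*
2. *edge $p$ of $H$ crosses line $c$ eastward, no lower than the top edge of $P$ on that line;*
3. *$H[p..]$ lies in $x\ge c-h$, and no tile of $H$ is more than $h$ columns east of its last tile.*

We define a class of "live" paths from which repetitions can always be deleted. A live path cannot retreat far, because after the deletions it would hit a wall. We then use non-fragility to find a live path reaching $S$.

*Proof.* Let $A=P[0..s]$. The *wall* is the vertical line $x=x_0-1$. We join $A$ to the wall by a *link*. In case (i) the link runs west from $P_s$. In case (ii) it starts on edge $s$ at $x=\ell-\frac34$, runs north to a height above every producible tile, and then runs west to the wall. In both cases the link lies west of line $\ell$, misses $S$, and meets $P$ only at its starting point, which we call its *foot*.

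A path is *admissible* if it begins with $A$, misses the wall, and meets the link only at the foot.

**Marks.** The *marks* $m_0<m_1<\cdots$ of an admissible path $Q$ are edges chosen as follows. Edge $m_0$ is the top edge of $Q$ on line $\ell$, and $m_{r+1}$ is the top edge of $Q[m_r..]$ on line $\ell+r+1$. The list ends as soon as the required edge is absent or points west, so all marks point east. Note that $m_0\ge s$. A mark of $Q$ is a mark of every prefix containing it, with the same earlier marks.

*Claim 1. Let $Q$ be admissible, with last edge a mark $m$. A curve continuing $Q$ that avoids $Q$, the wall, the link, and the ray of $m$ also avoids the rays of all earlier marks.*

Write $m=m_r$. For $1\le t\le r$, consider the simple curve that descends the ray of $m_{t-1}$, follows $Q$, and ascends the ray of $m_t$. For $t=0$, descend the wall and follow the link instead of the first ray. Let $R_t$ be the region on the left of this curve.

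At $m_t$ the path $Q$ continues outside $R_t$, and it never crosses the boundary of $R_t$ afterward. So the continuation starts outside every $R_t$. For $t<r$, the two sides of the ray of $m_t$ lie in $R_t$ and $R_{t+1}$. Before first touching any of these rays, the continuation would therefore have to enter one of the regions through another part of its boundary. It avoids all such parts, which proves the claim.

Consequently, $m$ remains a mark in every admissible extension of $Q$ whose new part misses its ray. The marks after $m$ depend only on that new part, up to translation.

**Traps.** Let $m$ be a mark of an admissible path $Q$. Append a tile that binds to the last tile of $Q$, without reversing the last edge. Suppose the new edge runs into the wall, the link, or a point of $Q[0..m-1]$, and truncate it at the first such contact. If the truncated edge misses the ray of $m$, we call the resulting sequence $L$ a *trap at $m$*, and we write $L^-=Q$.

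The truncated edge closes a unique simple loop in the union of $Q$, the link, and the wall. We orient this loop along $L$. It passes through the midpoint of $m$.

*Claim 2. The loop of a trap is clockwise.*

Let $m_t$ be the first mark whose midpoint is on the loop. If $t=0$, its ray meets $Q$, the link, and the wall only at that midpoint. If $t>0$, the loop lies in $L[m_{t-1}..]$, and the ray meets $Q[m_{t-1}..]$ only at that midpoint. The truncated edge misses the ray, by definition or by Claim 1. Since the ray leaves the loop on its left, Observation 7.1 proves the claim.

**Live paths.** Order sequences of tiles lexicographically. At a first difference, the sequence that turns farther left is smaller. Ties in position are broken by a fixed order on $T$, and directions out of the seed are ordered arbitrarily. A proper prefix is smaller than its extensions.

A trap $L$ at $m$ *cuts* an admissible path $Q$ if $L[0..m]=Q[0..m]$ and $L<Q$. An admissible path is *live* if it is cut by no trap $L$ for which $L^-$ is live. This recursion is well founded, because $L^-<L<Q$ and there are finitely many admissible paths. We call a trap $L$ live if $L^-$ is live. The path $A$ is live, and admissible prefixes of live paths are live.

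We describe a continuation $Y$ relative to the last tile of the path to which it is appended, so the same $Y$ can follow different paths. A path $U$ *stops* $Y$ if some $UZ$ with $Z\le Y$ is a live trap at an edge of $U$. If $U$ does not stop $Y$, then it stops nothing smaller. If $UY$ is live, then $U$ does not stop $Y$.

*Claim 3. Let $U$ and $V$ be live paths whose last edges are marks and whose last tiles have the same type. Let $Y$ be a continuation that misses the ray of this last edge and is stopped by neither $U$ nor $V$. Then $UY$ is a live path if and only if $VY$ is.*

Take a least counterexample $Y$, with $UY$ live, say. Then $Y$ is nonempty. Let $Y^-$ be $Y$ without its last tile. By minimality, $VY^-$ is live.

Suppose $VY$ is not admissible. Since $UY$ is a path, the last edge of $VY$ must run into the wall, the link, or a tile of $V$ other than the last. Then $VY$ is a live trap at the last edge of $V$, so $V$ stops $Y$, a contradiction.

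Hence $VY$ is admissible and is cut by a live trap at some edge $m$. As $V$ is live, the trap has the form $VZ$ with $Z<Y$. As $V$ does not stop $Y$, edge $m$ comes after $V$. The trap coincides with $VY$ through $m$, so the last edge of $V$ is one of the marks preceding $m$. By Claim 1, $Z$ misses its ray.

The trap cannot land on the wall, the link, or a non-final tile of $V$, since it would then also be a trap at the last edge of $V$. So it lands on the last tile of $V$ or within $Z$. By minimality, $UZ^-$ is live, and the copy of $m$ is one of its marks. Thus $UZ$ is a live trap that cuts $UY$. This contradiction proves the claim.

*Claim 4. If $m$ is a mark of a live path $Q$, then no tile of $Q[m..]$ is more than $h$ columns west of $Q_m$.*

Suppose the heads of two marks have the same type. Write $Q=UWY$, where $U$ and $UW$ end at these heads. We show that $UY$ is live. Since $Q$ is live, $U$ does not stop $WY$, and $UW$ does not stop $Y$. If $Y<WY$, then $U$ does not stop $Y$ either, and Claim 3 applies.

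Otherwise $WY<Y$, and we can pump. Suppose $UW^rY$ is live, with $r\ge1$ and with marks at the ends of $UW^{r-1}$ and $UW^r$. Then $UW^{r-1}$ does not stop $WY$. Also $UW^r$ does not stop $Y$, so it does not stop $WY$. By Claim 3, $UW^{r+1}Y$ is live, and by Claim 1 it has the corresponding marks. Induction gives infinitely many producible paths, which is impossible.

So $UY$ is live, and the marks in $Y$ remain marks. Repeat this deletion until the marks up to and including the copy of $m$ have heads of distinct types. The copy of $Q_m$ is then in a column less than $\ell+n$. The copy of $Q[m..]$ still lies in $x\ge x_0$, which proves the claim.

**Reaching $S$.** A *route* is an admissible path $H$ satisfying conclusion 1. Let $\widehat H$ be $H$ continued horizontally to $S$ and then down $S$.

Apply Observation 7.2 to the curve that descends the wall, follows the link, and continues along $\widehat H$. The part of $A$ before the foot lies west of line $\ell$ in case (i), and on the right of this curve in case (ii). So it contains the midpoint of no top edge on lines $\ell,\ell+1,\dots$. Therefore the top edges of a route on these lines point east and occur in order. They are exactly its marks.

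Let $N$ be the northward half-line starting half a unit below the midpoint of the top edge of $P$ on line $c$. It misses $S$. Let $\kappa(H)$ be the number of eastward crossings of $N$ by $H$ minus the number of westward crossings.

Consider the routes with $\kappa\ge1$ that consist of a live path followed by a possibly empty suffix of $P[0..k-1]$. The path $P[0..k-1]$ is one of them. Let $H$ be the least. We claim that $H$ is live.

Suppose a live trap $L$ cuts $H$, and let $q$ be the last tile of their common prefix. The next tile of $H$ belongs to the suffix taken from $P$. The next tile of $L$ is at a different point, since otherwise a producible path would disagree with $P$. Thus $H$ leaves the loop of $L$ on its right. By Claim 2, $\widehat H$ meets the loop again, and it can do so only on the part of $L$ after $q$.

Let $z$ be the first point of $L$ after $q$ that lies on $\widehat H$ after $q$. There are two cases.

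- If $z$ is a lattice point, then $L^-$ and $P$ have the same tile there. Let $H'$ follow $L$ to $z$ and then follow $H$.
- Otherwise $z\in S$. Let $H'$ be the prefix of $L^-$ that ends just before $z$.

In both cases $H'$ is a route of the required form, and $H'<H$. The simple closed curve that follows $L$ from $q$ to $z$ and returns along $\widehat H$ is clockwise by Observation 7.1(2), because the stem reaches infinity through the link and the wall. Its net number of eastward crossings of $N$ is therefore $0$ or $1$. This number equals $\kappa(H')-\kappa(H)$, so $\kappa(H')\ge1$, contradicting the choice of $H$.

Hence $H$ is live and crosses $N$. Its mark $p$ on line $c$ satisfies conclusion 2. Claim 4, applied to $p$ and to the last mark of $H$, gives conclusion 3. $\square$

### 7.2 Non-fragile paths do not retreat

The following lemma shows that a normalized path reaches its westmost column early.

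**Lemma 7.5.** *Let $P$ be normalized of radius $D\ge K$, and let $P_s$ be its first tile in its westmost column $x_0$. Then $P[0..s]$ lies west of line $x_0+2n+5$. Moreover, the top edges of $P$ on lines $K,\dots,D$ point east and occur in order, and so do the bottom edges.*

*Proof.* Call $k\ge1$ a *west record* if $P_k$ is strictly west of all earlier tiles, and define *east records* similarly.

Suppose $k$ is a west record and $P[0..k]$ spans columns $u$ through $u'$. If its top edge on a line $\ell\le u'-n-2$ points east, apply Lemma 7.4(ii) with $c=u'$. The path $H$ reaches column $u'$ and ends in column $u$ or $u+1$. Hence $u'\le u+1+h=\ell+n+1$, a contradiction. Using reflections, we obtain two statements about a prefix spanning columns $u$ through $u'$.

- If it ends at a west record, its top and bottom edges on lines $u+1,\dots,u'-n-2$ point west.
- If it ends at an east record, its top and bottom edges on lines $u+n+3,\dots,u'$ point east.

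Now let $e$ be an east record at which $u'-u\ge2n+5$, and suppose the next record $k$ is a west record. Both statements apply to line $u+n+3$. So the top and bottom edges of $P[0..k]$ on that line are distinct, point west, and come after $e$.

Join the ray of the top edge to the southward half-line from the bottom edge by the part of $P$ between them. This simple curve separates the plane. The path $P$ arrives at it from the east, so $P[0..e]$ lies on its east side. The half-line running west from a westmost tile of $P[0..e]$ must therefore meet it. This gives a tile west of column $u$ with index less than $k$, contradicting the choice of $k$.

By symmetry, from the record at which $u'-u$ reaches $2n+5$ onward, all records are of the same kind. The last one is an east record, which proves the first assertion. For the second, apply Observation 7.2 to the curve that descends $x=x_0-1$, steps east to $P_s$, follows $P$, and continues east. Note that $x_0+2n+5\le K$. Reflection handles the bottom edges. $\square$

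We now use the path $H$ of Lemma 7.4 as a barrier. An excursion of $P$ beyond the barrier could be grown from either end, so none of its tiles could be relied on to block pumping.

**Lemma 7.6.** *Let $P$ be normalized of radius $D\ge K$. After visiting a column $u$, the path $P$ never visits column $u-K$.*

*Proof.* Suppose $P_z$ is in column $u$ and a later tile is in column $u-K$. Take $s$ and $x_0$ from Lemma 7.5, and put
$$\ell=x_0+2n+5,\qquad h=3n+5,\qquad c=u-K+h+1.$$
Then $x_0\le u-K<c-h$, $\ c\ge\ell$, and $c+h<u-n$. In particular $s<z$.

The path crosses line $c$ more than once. Let $i$ and $k$ be its top and bottom edges there. After a reflection we may assume $i<k$. Apply Lemma 7.4(i) to $P[0..k]$, obtaining $H$ and $p$. All of $H$ lies in $x\le c+h$.

Consider the curve that descends the ray of edge $p$, follows $H$, steps to $S$, and descends $S$. It stays in the band $c-h\le x\le c+h$. Both $P[s..z]$ and $P[z..]$ cross this band, so both meet the curve. The path $P$ can meet the two vertical pieces only at the midpoints of edges $i$ and $k$, and in that event $H$ contains an endpoint of the edge concerned. So $P$ shares a point with $H$ both before and after $z$. By non-fragility, they have the same tiles at these points.

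Let $Z$ be the segment of $P$ from the last shared tile before $z$ to the first shared tile after $z$. Then $H\cup Z$ is producible, and it remains producible after deleting any one interior tile of $Z$.

The $n+1$ tiles of $P[z-n..z]$ lie in $x>c+h$, and two of them have the same type. Reversing the segment between them if necessary, we obtain a path $G_0\cdots G_q$ in $Z$ with $G_q=G_0+w$, $w\ne0$, and $w_x\ge0$. Extend it to an infinite sequence by $G_{t+q}=G_t+w$. This sequence lies in $x>c+h$, so it misses $H$.

Since the system is finite, there is a least $t$ such that $G_t$ disagrees with $Z$ or with an earlier $G_{t'}$. Clearly $t>q$. A disagreement with $G_{t'}$ for $t'\ge q$ would translate by $-w$ to an earlier disagreement. Hence $G_t$ disagrees with a tile $\zeta$ of $Z$, and $\zeta$ is none of $G_q,\dots,G_{t-1}$.

Then $H\cup(Z\setminus\{\zeta\})\cup\{G_q,\dots,G_t\}$ is a producible assembly that disagrees with $P$, a contradiction. $\square$

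### 7.3 Branches and their gaps

From now on $P$ is normalized of radius $D\ge K$. We use Lemma 7.6 freely in the following form: if $P_t$ is in column $c$, then $P[0..t]$ lies in $x\le c+K$ and $P[t..]$ lies in $x\ge c-K$.

The next lemma says that a producible translate of $P$ soon separates from $P$. Non-fragility alone would allow the two to share tiles.

**Lemma 7.7.** *Let $X=X^0(P[t..]+w)$ be a producible path, where $X^0$ lies in $x\le b$, $\ t\le\tau(b)$, and $1\le|w_x|\le n$. Then $P$ and $P+w$ share no point in $x\ge b+8K$.*

*Proof.* Suppose they share a point in column $c\ge b+8K$. The tile of $P+w$ there belongs to $X$, so it is also a tile of $P$. Thus $P$ has a segment $W$ whose end tiles have the same type, differ by $w$, and lie within $n$ columns of $c$. This segment lies in $x\ge c-n-K$.

Let $F$ be the segment of $P$ from $\tau(c-n-K)$ to the end of $W$. It contains $W$, and $F+w\subseteq X$. It lies between columns $c-n-2K$ and $c+n+K$, which are at most $4K$ apart.

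We show by induction on $j\ge0$ that $F+jw$ agrees with $P$ whenever $j|w_x|\le4K$. This is clear for $j\le1$. For $j\ge2$, consider
$$X\cup(F+2w)\cup\dots\cup(F+jw).$$
Each displayed translate lies in $x\ge c-7K>b$, so it misses $X^0$. By the induction hypothesis, translated, it agrees with $P+w$ and with the other translates. Consecutive translates of $F$ share a tile. The union is therefore producible, so it agrees with $P$.

If $j|w_x|>4K$, then $F+jw$ misses $F$. It follows that all translates of $F$ by multiples of $w$ agree with one another.

Choose $u=\pm w$ with $u_x>0$. The segments $W+ju$ for $j\ge1$ lie east of the part of $P$ before $F$. Together with the prefix of $P$ ending with $F$, they form an infinite producible assembly, a contradiction. $\square$

A lattice point off $P$ in a column $c$ with $0<c<D$ is *above* $P$ if an even number of edges of $P$ cross line $c+1$ higher than it. Otherwise it is *below* $P$. Since the ends of $P$ are in columns $0$ and $D$, two adjacent such points are on the same side. The sign of the gap detects this side.

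**Lemma 7.8.** *Let $|w_x|\le K$ and $4K\le c\le\min(D,D+w_x)$. Suppose $P$ and $P+w$ share no point in columns $c-2K-1,\dots,c$. Then $g_w(c)\ne0$. The tiles of $P+w$ in column $c-K-1$ are all above $P$ if $g_w(c)>0$, and all below $P$ otherwise.*

*Proof.* The first tiles of $P$ and $P+w$ in column $c$ are at different points, so $g_w(c)\ne0$. The prefix $P'=P[0..\tau(c)]$ crosses line $c$ only once, at height $f(c)$. So the tile from which $P+w$ first enters column $c$ is above $P'$ exactly when $g_w(c)>0$.

That tile is joined to each tile of $P+w$ in column $c-K-1$ by a segment of $P+w$ within columns $c-2K-1,\dots,c-1$. This segment misses $P'$, so its ends are on the same side of $P'$. Finally, $P$ and $P'$ have the same edges on line $c-K$. $\square$

Consider an $[a,b]$-branch with shift $w$, where $1\le|w_x|\le n$. By Lemmas 7.7 and 7.8, $g_w$ is nonzero and of constant sign on
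$$b+11K\le c\le\min(D,D+w_x).$$
We call such a branch *high* if the sign is positive and *low* if it is negative. The next lemma finds both kinds in every sufficiently long stretch of columns.

**Lemma 7.9.** *If $K\le a\le D-30K$, then there are a high $[a,a+15K]$-branch and a low one. Their shifts satisfy $1\le|w_x|\le n$ and $|w_y|\le2D$.*

*Proof.* By reflection it suffices to find a high branch. Among the top edges on lines $a+1,\dots,a+n+1$, two have heads of the same type. Let $v$ be the vector from the western head to the eastern one, so that $1\le v_x\le n$ and $|v_y|\le 2D$. Put
$$P^1=P[0..\tau(D-v_x)],\qquad P^2=P-v.$$
Each is non-fragile when grown from its own first tile, and each ends at its first tile in column $D-v_x$. By Lemma 7.5 they traverse a common eastward edge $e$ with the same head tile. Neither meets the ray of $e$ elsewhere. For $\nu=1,2$ write $P^\nu=A^\nu B^\nu$, where $B^\nu$ starts at this head. Both $A^\nu$ lie in $x\le a+2K$.

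A *stage* is a path $E$ from the head of $e$ to a common tile $z$ of $B^1$ and $B^2$, with two properties. It uses only tiles and edges of $B^1$ and $B^2$ up to $z$. Also, if $C^\nu$ is the part of $B^\nu$ after $z$, then $A^\nu EC^\nu$ is a path for both $\nu$. The head of $e$ alone is a stage.

From a stage with $z$ west of column $D-v_x$, we proceed as follows. If $C^1$ and $C^2$ begin at the same point, their tiles there are equal by non-fragility, and we append this tile to $E$. Otherwise let $C^\lambda$ be the one that turns farther left, and let $C^\mu$ be the other. Follow $C^\lambda$ until it first meets $A^\mu EC^\mu$, if it ever does. It cannot meet $E$.

The first meeting cannot be on $A^\mu$ either. Such a meeting would close a loop through $e$, which is clockwise because of the ray of $e$. The path $C^\mu$, continued east to infinity, would leave this loop on its right and never meet it again. This contradicts Observation 7.1.

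If the first meeting is on $C^\mu$, the tiles there are equal, because $A^\mu E$ followed by this part of $C^\lambda$ is a path and $P^\mu$ is non-fragile. Appending this part to $E$ gives a new stage. If there is no meeting, we stop.

We claim that every stage reached ends in $x\le a+13K$. There is nothing to prove unless some step reaches a stage ending east of column $a+3K$, so consider the first such step. If it appends a single common tile, choose the labels $\lambda,\mu$ arbitrarily. The path $C^\lambda$ passes column $a+3K$ without meeting $A^\mu$, and from then on it stays east of $A^\mu$. So $A^\mu EC^\lambda$ is a path, where $E$ is the stage before this step, and $A^\mu E$ lies in $x\le a+4K$.

Translate this path by $v$ if $\mu=2$, so that it starts at the seed. It then satisfies the hypothesis of Lemma 7.7 with $b=a+5K$ and $w=\pm v$. Hence $P^1$ and $P^2$ share no point in $x\ge a+13K$, which proves the claim.

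The procedure therefore stops, at a stage for which $C^\lambda$ misses $A^\mu EC^\mu$. Take $A^\mu EC^\lambda$. If $\mu=1$, this is an $[a,a+15K]$-branch with shift $w=-v$. If $\mu=2$, translate it by $v$ and append the rest of $P+v$, which lies in $x\ge D-K$. This is an $[a,a+15K]$-branch with shift $w=v$.

Finally, go from $z$ along $C^\lambda$, vertically to the end of $C^\mu$, and back along $C^\mu$. This simple closed curve is clockwise by Observation 7.1(2), since its stem $E$ reaches infinity along the ray of $e$. The vertical segment is its eastmost part, so that segment is traversed southward. Thus $g_w>0$ at column $\min(D,D+w_x)$, and the branch is high. $\square$

The last lemma adapts the argument about connected teeth from [3]. It says that later branches cannot change the side chosen by an earlier one.

**Lemma 7.10.** *Let $X$ be a high or low $[a,b]$-branch with shift $w$. Let $X'$ be an $[a',b']$-branch with shift $w'$, where $|w'_x|\le2n$, $\ a'\ge b+13K$, and $b'\le D-11K$. Then there is an $[a,b'+n]$-branch with shift $w+w'$. Moreover, $g_{w+w'}(c)$ has the same sign as $g_w(c)$ for $b'+4K\le c\le D-7K$.*

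*Proof.* By reflection, assume that $X=X^0(P[t..]+w)$ is high. Put $Y=X'[\tau(a')..]+w$, and let $X''$ follow $X$ until $P_{\tau(a')}+w$ and then follow $Y$. The path $Y$ lies in $x\ge a'-K-n$, so it misses $X^0$. The part of $X''$ after $X^0$ is a translate of a segment of $X'$. Hence $X''$ is a producible path, and it is the required branch.

Lemmas 7.7 and 7.8, together with (1), give the following.

$(*)$ In columns $a'-2K,\dots,D-4K$, the tiles of $P+w$ are above $P$ and the tiles of $P-w$ are below $P$.

Truncate $Y$ at its first tile in column $D-5K$. We claim that $Y$ misses $P$.

Suppose not. Let $y_1$ be the first tile of $Y$ at a point of $P$, and let $y_0$ be the last tile before it at a point of $P+w$. Since $X''$ and $X'$ both agree with $P$, $y_1$ is a tile of $P$ and $y_0$ is a tile of $P+w$. Let $C$ be the possibly empty set of tiles of $Y$ strictly between them. It misses both $P$ and $P+w$.

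By $(*)$, $C$ is above $P$, because it is attached to $y_0$. Likewise $C-w$ misses $P$ and is attached to $y_1-w$, so it is below $P$. Consequently $C$ misses both $C-w$ and $P-w$.

Let $F=P[\tau(b+10K)..]$, which misses $F+w$ by Lemma 7.7. The set $Z=F\cup C$ is connected, and we have shown that it misses $Z+w$. By Lemma 7.3, its translates by multiples of $w$ are pairwise disjoint.

Let $W$ be the segment of $P$ between $y_1$ and $y_0-w$. The set $W\cup C$ has a connected binding graph, lies in $x\ge a'-2K-n\ge b+10K$, and is contained in $Z$. It binds to its translate by $w$, at the tile $y_0$. Choose $u=\pm w$ with $u_x>0$. Since the part of $P$ before $F$ lies in $x<b+10K$, the set
$$P\cup\bigcup_{j\ge0}\bigl((W\cup C)+ju\bigr)$$
is an infinite producible assembly. This contradiction proves the claim.

Thus all of $Y$ is above $P$, as its first tile is. It contains every tile of $P+w+w'$ in columns $b'+3n,\dots,D-6K-1$. Lemma 7.8 now gives $g_{w+w'}(c)>0$ in the stated range. $\square$

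*Proof (of Theorem 4.1).* Truncate the path at its first tile at distance $D$, and rotate the system so that the result $P$ is normalized of radius $D$. Put $m=\lfloor D/(100K)\rfloor$. The theorem is immediate if $m<4$, so assume $m\ge4$.

For $1\le r\le m$, Lemma 7.9 gives a $[30Kr,\,30Kr+15K]$-branch $X_r$ with shift $w_r$, which we choose high for odd $r$ and low for even $r$. Let $I_r$ be the set of integers within $2nr$ of $60Km$, and put
$$\mu_r=\min_{c\in I_r}|g_{w_r}(c)|.$$
Every $I_r$ lies in $[59Km,61Km]\subseteq[30Km+26K,\,D-7K]$. On this interval $g_{w_r}$ is positive for odd $r$ and negative for even $r$. Gaps are integers, and the heights of $P$ lie in $[-D,D]$, so $1\le\mu_r\le4D$.

Let $r\le m-3$. Apply Lemma 7.10 to $X_{r+1}$ and $X_{r+3}$, obtaining a branch with shift $w_{r+1}+w_{r+3}$. Apply it again to $X_r$ and this branch. For each $c\in I_r$, identity (1) gives
$$g_{w_r+w_{r+1}+w_{r+3}}(c)=g_{w_r}(c)+g_{w_{r+1}}(c')+g_{w_{r+3}}(c''),$$
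where $c'$ and $c''$ are within $2n$ of $c$. Thus $c'\in I_{r+1}$ and $c''\in I_{r+3}$. The left side has the sign of the first term on the right, while the other two terms have the opposite sign. Therefore
$$\mu_r>\mu_{r+1}+\mu_{r+3}.$$

Downward induction on $r$ gives $\mu_r\ge2^{\lfloor(m-r)/3\rfloor}$. Taking $r=1$, we obtain $m\le3\log_2(4D)+3$. Hence
$$D<100K(m+1)\le100K(3\log_2D+10).$$
Since $K=7n+12$, this is the stated inequality, and it implies $D=O(n\log n)$. $\square$
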